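\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\bS}{\mathbb S}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}{\tilde n}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Global Hydrodynamic Limit for the Vlasov--Fokker--Planck/Compressible Navier--Stokes System in the Fine Particle Regime}
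\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that weak solutions of the Vlasov--Fokker--Planck equation coupled with the compressible Navier--Stokes equations converge, in the fine particle regime, to weak solutions of the viscous two-fluid model with pressure $\rho^\gamma+n$. The convergence is strong and holds along a subsequence on any time interval. The data are large, may be ill-prepared, and may contain vacuum. Earlier derivations required well-prepared data and a smooth solution of the limit system. The theorem covers the two-dimensional torus for $\gamma>7/4$. For $\gamma\ge2$ it covers bounded plane domains and axisymmetric flows away from the axis, with walls that may reflect or absorb the particles. For general three-dimensional flows it is conditional on a bound for the particle density in $L^q$ with $q>3/2$. The proof rests on an integrability estimate that is uniform in the relaxation time, an approximate renormalized equation for the particle density, and an analysis of Young measures along the trajectories of the limit flow.
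\end{abstract}

\noindent\textbf{Keywords:} Hydrodynamic limit, Vlasov--Fokker--Planck equation, Compressible Navier--Stokes equations, Two-fluid model, Weak solutions.

\medskip
\noindent\textbf{AMS Subject Classification (2020):} 35Q84, 35Q30, 35B25, 76N10, 76T15

\tableofcontents

\section{Introduction}

\subsection{The model}

We consider a cloud of fine Brownian particles carried by a viscous compressible gas. The particles are described by their distribution $f^\e(t,x,v)\ge0$, and the gas by its density $\rho^\e(t,x)\ge0$ and velocity $u^\e(t,x)$. The two phases exchange momentum through a Stokes drag with a short relaxation time $\e\in(0,1]$. In the scaling of \cite{CG,MV08}, which is the compressible form of the fine particle regime of \cite{GJV2}, the equations are
\begin{equation}\label{kin}
\left\{
\begin{aligned}
&\p_tf^\e+v\cdot\nabla_xf^\e=\frac1\e\dv_v\big[\nabla_vf^\e+(v-u^\e)f^\e\big],\\
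&\p_t\rho^\e+\dv(\rho^\e u^\e)=0,\\
&\p_t(\rho^\e u^\e)+\dv(\rho^\e u^\e\otimes u^\e)+\nabla(\rho^\e)^\gamma=\dv\bS(u^\e)+\frac1\e\int(v-u^\e)f^\e\dd v.
\end{aligned}
\right.
\end{equation}
Here $\gamma>1$ and
\[
\bS(u)=\mu\nabla u+(\mu+\lambda)(\dv u)\,\mathbb I,\qquad \mu>0,\qquad \nu:=2\mu+\lambda>0 .
\]
The dimension is $d=2$ or $3$, and $v\in\R^d$. The domain $\Omega$ is either the torus $\T^d$ or a bounded Lipschitz domain, in which case $u^\e=0$ on $\p\Omega$.

As $\e\to0$, the distribution $f^\e$ should approach $nM_u$, where
\[
M_u(v)=(2\pi)^{-d/2}e^{-|v-u|^2/2}
\]
and $n$ is the particle density. The particles then add both to the inertia and to the pressure of the gas, and the formal limit is the two-fluid system
\begin{equation}\label{lim}
\left\{
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\qquad \p_tn+\dv(nu)=0,\\
&\p_t\big((\rho+n)u\big)+\dv\big((\rho+n)u\otimes u\big)+\nabla(\rho^\gamma+n)=\dv\bS(u).
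\end{aligned}
\right.
\end{equation}
For large data, the global solutions available for \eqref{kin} and \eqref{lim} are weak solutions. The purpose of this paper is to pass from one class of weak solutions to the other, with no regularity assumption on the limit.

\subsection{Previous results and main challenges}

\textit{Previous results on well-posedness.}
Global weak solutions of the compressible Navier--Stokes equations were constructed by Lions \cite{Lions} and by Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}, the latter for $\gamma>3/2$ in three dimensions. The isothermal problem in the plane is treated in \cite{PW,Yu}. Hong--Peng--Zhu \cite{HPZ} recently reached $\gamma>4/3$ on $\T^3$; see also \cite{LZ}. For fixed $\e$, Mellet--Vasseur \cite{MV07} constructed global weak solutions of \eqref{kin}. For the limit system \eqref{lim}, Vasseur--Wen--Yu \cite{VWY} constructed global weak solutions in three dimensions when $\gamma>9/5$ and the two initial densities are comparable. Extensions to other pressure laws and data are in \cite{NP,Wen}. These solutions of \eqref{lim} come from artificial regularizations and not from the kinetic model.

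\smallskip
\textit{Previous results on hydrodynamic limits.}
For an incompressible fluid, Goudon--Jabin--Vasseur treated the light particle regime in \cite{GJV1} and the fine particle regime in \cite{GJV2}. Recent results in the first regime include \cite{CJ26,LW}, and Han-Kwan--Michel \cite{HM} studied both regimes without Brownian motion. In the fine particle regime, Fang--Li--Qi--Wen \cite{FLQW} proved pointwise convergence with a rate, for well-prepared data and a smooth limit. They point to the compressible system and to boundary effects as the next problems.

For a compressible gas, the limit \eqref{lim} was derived formally by Carrillo--Goudon \cite{CG} and justified by Mellet--Vasseur \cite{MV08} through the relative entropy method. Choi--Jung \cite{CJ21} used the same method for a related model with local alignment. This method needs well-prepared data, and it applies only while the limit system has a smooth solution. To our knowledge, it has remained open in dimension $d\ge2$ whether the global weak solutions of \eqref{lim} describe the limit of \eqref{kin}.

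\smallskip
\textit{Mathematical challenges.}
Without a smooth reference solution, every nonlinear term must be handled by compactness. There are three obstacles.

\begin{itemize}
\item \textbf{Difficulty I (concentration).} The free energy bounds the particle density $n^\e$ only in $L\log L$. Even in the plane, this does not prevent $n^\e|u^\e|^2$ from concentrating.

\textbf{Idea I.} The fluxes of total mass and momentum form a positive semidefinite space-time tensor whose divergence is the viscous force. Following Serre's compensated integrability \cite{Serre18}, we test it with a convex solution of a Monge--Amp\`ere equation. We cap the Hessian by an inf-convolution so that the viscous term can be estimated, and we bound the kinetic pressure from below by the Cram\'er--Rao inequality. This controls $n^\e$ in $L^q$ for some $q>1$, uniformly in $\e$. The same argument improves the integrability of $\rho^\e$. For a pure gas an improved pressure estimate is already the basis of \cite{HPZ}, and our exponent corresponds to their threshold $4/3$, so we claim no novelty for that part.

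\item \textbf{Difficulty II (no renormalized equation).} The Lions--Feireisl method relies on the chain rule for the continuity equation. The density $n^\e$ solves that equation only up to the divergence of a flux of size $\sqrt\e$ in $L^1$, and such an error destroys the chain rule.

\textbf{Idea II.} We use the density of the shifted position $x+\e v$, a classical variable in the Smoluchowski--Kramers approximation \cite{Nelson}. After a velocity cutoff and a mollification at scale $\e^{2/3}$, it solves the continuity equation with diffusion $\e\Delta$, up to errors that this diffusion can absorb. A velocity averaging argument in the spirit of \cite{GLPS,Bouchut} shows that it is close to $n^\e$ in $L^1$.

\item \textbf{Difficulty III (oscillations of the composition).} Viscosity damps oscillations of the pressure, but not oscillations of the ratio $n/\rho$ at constant pressure. In \cite{VWY} these are excluded because the ratio is transported and $n\le c\rho$. Both facts fail for \eqref{kin}, since the particles diffuse relative to the gas.

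\textbf{Idea III.} We follow the Young measure of $(\rho^\e,n^\e)$ along the trajectories of the limit gas. Evolution equations for such measures go back to \cite{Serre91}; see also \cite{PS}. The sign of the pressure shows that no particle mass can leave a trajectory, and the total mass then shows that none can join it. After that, a Gr\"onwall argument on each trajectory reduces the Young measure to a Dirac mass.
\end{itemize}

\subsection{Notation and organization}

\begin{itemize}
\item We fix $T>0$ and put $Q=(0,T)\times\Omega$. The letter $K$ denotes a compact subset of $\Omega$, and $Q_K=(0,T)\times K$. A property holds \emph{locally} if it holds on every $Q_K$.
\item On the torus, $H^1_0$ means $H^1$, and in local arguments we regard all functions as periodic functions on $\R^d$.
\item Constants $C$ are independent of $\e$. They may depend on $T$, on $K$ and on fixed cutoff functions. A bar denotes a weak limit. Subsequences are not relabelled.
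\item $\omega$ is an even mollifier in $x$, supported in the unit ball, with $|\nabla\omega|\le C\sqrt\omega$. We put $\omega_r=r^{-d}\omega(\cdot/r)$.
\item $\B$ is the set of smooth functions $\beta$ on $[0,\infty)$ that are constant for large arguments. We write $\pi_\beta(z)=z\beta'(z)-\beta(z)$. If $\beta\in\B$, then $\pi_\beta\in\B$.
\item $(\dv(a\otimes b))_i=\sum_k\p_k(a_ib_k)$.
\end{itemize}

Section \ref{sec:main} defines weak solutions and states the theorem, which is proved in Section \ref{sec:proof}. Three general lemmas are proved in the Appendix.

\section{Main results}\label{sec:main}

\subsection{Weak solutions and conservation laws}

In this subsection we omit the superscript $\e$. We set
\[
n=\int f\dd v,\quad j=\int vf\dd v,\quad R=\rho+n,\quad m=\rho u+j,\quad p=\rho^\gamma+n,
\]
\[
J=\nabla_vf+(v-u)f,\qquad \D=\int\big|2\nabla_v\sqrt f+(v-u)\sqrt f\big|^2\dd v=\int\frac{|J|^2}f\dd v .
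\]
The free energy is
\[
\mathcal F=\iint f\log\frac f{M_0}\dd v\dd x+\int\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\Big)\dd x .
\]
On the torus, or with reflecting walls, the basic estimate for \eqref{kin} is
\begin{equation}\label{entropy}
\mathcal F(t)+\int_0^t\!\!\int_\Omega\Big(\bS(u):\nabla u+\frac\D\e\Big)\le\mathcal F^{in}\qquad\text{for a.e. }t .
\end{equation}
An absorbing wall adds at most $Ct$ to the right-hand side. In either case it leads to the bound
\begin{multline}\label{bound}
\operatorname*{ess\,sup}_{0<t<T}\Big\{\iint(1+|v|^2+|\log f|)f\dd v\dd x+\int(\rho|u|^2+\rho^\gamma)\dd x\Big\}\\
+\int_0^T\|u\|_{H^1}^2\dd t+\frac1\e\int_Q\D\le C_0 ,
\end{multline}
with $C_0$ independent of $\e$. We take this bound as part of the definition.

\begin{definition}\label{def}
A triple $(f,\rho,u)$ with $f,\rho\ge0$ and $u\in L^2(0,T;H^1_0(\Omega))$ is a \emph{weak solution} of \eqref{kin} with data $(f^{in},\rho^{in},(\rho u)^{in})$ if it satisfies \eqref{bound} and the following conditions.
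\begin{enumerate}
\item The kinetic and momentum equations hold, with their initial data, for smooth test functions compactly supported in $[0,T)\times\Omega\times\R^d$ and $[0,T)\times\Omega$ respectively.
\item The continuity equation holds with datum $\rho^{in}$ for test functions in $C_c^\infty([0,T)\times\overline\Omega)$. So does its renormalized form, with datum $\beta(\rho^{in})$:
\begin{equation}\label{renorm}
\p_t\beta(\rho)+\dv(\beta(\rho)u)+\pi_\beta(\rho)\dv u=0,\qquad\beta\in\B .
\end{equation}
\item The walls create no particles: $\iint f(t)\le\iint f^{in}$ for a.e.\ $t$.
\end{enumerate}
\end{definition}

No other boundary condition is imposed on $f$. Solutions of this kind are constructed in \cite{MV07} for $\gamma>3/2$ and bounded $f^{in}$. That paper is written for three-dimensional domains, and its method applies equally in the plane. We use nothing about how the solutions are obtained.

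We record some consequences of the definition. Expanding the square in $\D$ gives
\begin{equation}\label{fisher}
4\int|\nabla_v\sqrt f|^2\dd v+\int|v-u|^2f\dd v=\D+2dn .
\end{equation}
In particular $n|u|^2$ is bounded in $L^1(Q)$. The first two moments of $J$ give
\[
m=Ru+\int J\dd v,\qquad\int v\otimes v\,f\dd v=u\otimes j+n\mathbb I+Z,\qquad Z:=\int J\otimes v\dd v .
\]
By the Cauchy--Schwarz inequality and \eqref{bound},
\begin{equation}\label{small}
\int_Q\int(1+|v|+|u|)\,|J|\dd v\le C\sqrt\e .
\end{equation}
After a cutoff in $v$, we may take the moments of order $0$ and $1$ of the kinetic equation. Adding the equations of the gas, we get $\p_tn+\dv j=0$ and
\begin{equation}\label{cons}
\p_tR+\dv m=0,\qquad\p_tm+\dv(u\otimes m+Z)+\nabla p=\dv\bS(u).
\end{equation}
Finally, Jensen's inequality gives
\begin{equation}\label{jensen}
\int f\log\frac f{M_0}\dd v\ge n\log n+\frac{|j|^2}{2n},
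\end{equation}
so that $n\log n$ is bounded in $L^\infty(0,T;L^1(\Omega))$.

\subsection{Main theorem}

We assume that the initial data satisfy $\iint|v|^2f^{\e,in}\le C_0$ and
\begin{equation}\label{data}
\begin{gathered}
\rho^{\e,in}\to\rho_0,\quad n^{\e,in}\to n_0\ \text{ in }L^1(\Omega),\qquad m^{\e,in}\rightharpoonup m_0\ \text{ in }L^1(\Omega),\\
n_0=0\ \text{ a.e. on }\{\rho_0=0\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm}
Let $\gamma>2-\frac1{2d}$ if $\Omega=\T^d$, and let $\gamma\ge2$ if $\Omega$ is a bounded Lipschitz domain. Let $(f^\e,\rho^\e,u^\e)$, $\e\to0$, be a sequence of weak solutions of \eqref{kin} with the same constant $C_0$ and with data as above. Suppose that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $d=2$;
\item[\rm(b)] $d=3$, the bounded domain $\Omega$ and the fields $u^\e$ are axisymmetric, with swirl allowed, and $\Omega$ does not meet the axis;
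\item[\rm(c)] $d=3$ and $n^\e$ is locally bounded in $L^{q_0}$ for some $q_0>3/2$.
\end{enumerate}
Then there are a subsequence and a triple $(\rho,n,u)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For every compact $K\subset\Omega$,
\[
\begin{gathered}
f^\e\to nM_u\ \text{ in }L^1(Q\times\R^d),\qquad\rho^\e\to\rho\ \text{ in }L^1(Q)\cap L^\gamma(Q_K),\\
u^\e\rightharpoonup u\ \text{ in }L^2(0,T;H^1_0),\qquad\sqrt{\rho^\e+n^\e}\,u^\e\to\sqrt{\rho+n}\,u\ \text{ in }L^2(Q_K).
\end{gathered}
\]
\item[\rm(ii)] The functions $\rho^\gamma$, $n\log n$ and $(\rho+n)|u|^2$ belong to $L^\infty(0,T;L^1(\Omega))$, and $(\rho,n,u)$ is a weak solution of \eqref{lim} with initial densities $\rho_0,n_0$ and initial momentum $m_0$. Both continuity equations hold in the sense of item 2 of Definition \ref{def}.
\item[\rm(iii)] No particle mass is lost: $\int n(t)\dd x=\int n_0\dd x$ for a.e.\ $t$. If $n_0\le c\rho_0$ for a constant $c$, then $n\le c\rho$.
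\item[\rm(iv)] If the solutions also satisfy \eqref{entropy}, then for a.e.\ $t$,
\[
\int_\Omega\Big(\frac{\rho+n}2|u|^2+\frac{\rho^\gamma}{\gamma-1}+n\log n\Big)(t)+\int_0^t\!\!\int_\Omega\bS(u):\nabla u\le\liminf_{\e\to0}\mathcal F^{\e,in}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on the scope of the theorem.
\begin{enumerate}
\item Condition \eqref{data} holds for all $\e$-independent data of finite energy and entropy that place no particles in the vacuum. The ratio $n_0/\rho_0$ may be unbounded, and $f^{in}$ need not be close to a Maxwellian.
\item The limit problem does not depend on the interaction between particles and wall. By (iii), even an absorbing wall collects no mass in the limit.
\item For $f^{in}=n_0M_{u^{in}}$, statement (iv) is the usual energy inequality. For ill-prepared data its right-hand side also contains the free energy released in the initial layer.
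\item For general three-dimensional flows the result is conditional. Proposition \ref{prop:int} bounds $n^\e$ in $L^q$ only for $q<13/12$, and we do not know whether (c) always holds.
\item The lower bound on $\gamma$ ensures that $\rho\in L^2(Q)$, as in \cite{VWY}. We obtain no rate of convergence, and we do not claim that the limit is unique.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Subsections \ref{ss:int} and \ref{ss:conv} exclude concentrations. Subsections \ref{ss:flux} and \ref{ss:ren} provide the two tools needed to study oscillations, which are excluded in Subsection \ref{ss:young}. The proof is completed in Subsection \ref{ss:end}.

\subsection{Uniform higher integrability}\label{ss:int}

The following estimate does not use (a), (b) or (c).

\begin{proposition}\label{prop:int}
For every compact $K\subset\Omega$ and every $N\ge1$,
\[
|Q_K\cap\{\rho^\e\ge N\}|\le CN^{-\gamma-\frac1{2d}},\qquad|Q_K\cap\{n^\e\ge N\}|\le CN^{-1-\frac1{4d}}.
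\]
\end{proposition}

We omit the superscript $\e$ in its proof. Let $\bA(t,x)$ be the symmetric matrix of size $1+d$ with quadratic form
\[
\bA[\tau,\xi]=\rho(\tau+u\cdot\xi)^2+\rho^\gamma|\xi|^2+\int(\tau+v\cdot\xi)^2f\dd v .
\]
It is positive semidefinite and bounded in $L^\infty(0,T;L^1)$. The conservation laws \eqref{cons} read
\begin{equation}\label{divA}
\dv_{t,x}\bA=(0,\dv\bS(u)).
\end{equation}

\begin{lemma}\label{lem:level}
Let $N\ge1$ and $P>0$. Let $E\subset Q_K$ be a measurable set at each point of which there is a vector $w$ such that
\[
\bA[\tau,\xi]\ge N(\tau+w\cdot\xi)^2+P|\xi|^2\qquad\text{for all }(\tau,\xi).
\]
Then $P|E|\le CN^{-1/(2d)}$.
\end{lemma}

\begin{proof}
We may assume that $E$ is compact and $|E|>0$. Put $A=N^{1/(2d)}$. Let $\theta(t,x)$ be the convex function of Lemma \ref{lem:convex} for
\[
Y=[-A,A]\times[-1,1]^d,\qquad\Lambda=\mathrm{diag}(\Lambda_0,A^2,\dots,A^2),\qquad\Lambda_0=\frac{16A|K|}{|E|}.
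\]
Choose $\zeta\in C_c^\infty(\Omega)$ and $\kappa\in C_c^\infty(0,T)$ with values in $[0,1]$ such that $\zeta=1$ on $K$, $\kappa(t)=1$ for $(t,x)\in E$, and $\int|\kappa'|\le2$. We test \eqref{divA} with the Lipschitz field $\kappa\zeta\nabla_{t,x}\theta$:
\[
\int\kappa\zeta\,\bA:D^2\theta=-\int\bA\nabla_{t,x}(\kappa\zeta)\cdot\nabla_{t,x}\theta+\int\kappa\,\bS(u):\nabla_x(\zeta\nabla_x\theta).
\]
The first term on the right is at most $CA$. For the second, note that $|D_x^2\theta|^2\le A^2\Delta_x\theta$ and $\int_Q\zeta\Delta_x\theta=-\int_Q\nabla\zeta\cdot\nabla_x\theta\le C$. Hence $\|\nabla_x(\zeta\nabla_x\theta)\|_{L^2(Q)}\le CA$. Since $\bA:D^2\theta\ge0$ everywhere, we obtain
\begin{equation}\label{upper}
\int_E\bA:D^2\theta\le CA .
\end{equation}

We now bound the integrand from below. On $E$, the hypothesis and the arithmetic--geometric mean inequality give
\[
\bA:D^2\theta\ge P\Delta_x\theta,\qquad\bA:D^2\theta\ge\big(NP^d\det D^2\theta\big)^{1/(d+1)}.
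\]
Since $\int_{Q_K}\p_t^2\theta\le2A|K|$, we have $\p_t^2\theta<\Lambda_0/4$ on at least half of $E$. At almost every such point, Lemma \ref{lem:convex} gives $\Delta_x\theta\ge A^2/4$ or $\det D^2\theta\ge A/(3|E|)$. With $X=P|E|$, \eqref{upper} therefore yields
\[
\min\big\{XA^2,\ (NAX^d)^{1/(d+1)}\big\}\le CA .
\]
As $N=A^{2d}$, both alternatives give $X\le C/A$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:int}]
The first estimate is Lemma \ref{lem:level} with $w=u$ and $P=N^\gamma$.

For the second, let $w=j/n$ where $n>0$, and put $\Sigma(\xi)=\int((v-w)\cdot\xi)^2f\dd v$. By \eqref{fisher},
\[
n|\xi|^2=-\int\big((v-w)\cdot\xi\big)\,\xi\cdot\nabla_vf\dd v\le|\xi|\,\Sigma(\xi)^{1/2}(\D+2dn)^{1/2}.
\]
It follows that
\[
\bA[\tau,\xi]\ge n(\tau+w\cdot\xi)^2+\Sigma(\xi)\ge n(\tau+w\cdot\xi)^2+\frac{n^2}{\D+2dn}|\xi|^2 .
\]
Let $L=N^{1/(4d)}$. On $Q_K\cap\{n\ge N,\ \D\le Ln\}$, Lemma \ref{lem:level} applies with $P=N/(L+2d)$. This set thus has measure at most $CLN^{-1-1/(2d)}$. The rest of $\{n\ge N\}$ lies in $\{\D>LN\}$, whose measure is at most $C_0/(LN)$.
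\end{proof}

We now fix the exponents used below. In cases (a) and (b) take $1<q<1+\frac1{4d}$. In case (c) take $\frac32<q<\min\{q_0,\frac74\}$. Put $s=2/(q-1)$. Proposition \ref{prop:int}, together with (c) in the last case, gives
\begin{equation}\label{equi}
\begin{gathered}
(R^\e)^q\text{ is locally equi-integrable},\\
p^\e\text{ is locally bounded in }L^{q_1}\text{ for some }q_1\in(1,2).
\end{gathered}
\end{equation}
Define
\[
W_r^\e(t,y)=\frac1r\Big(\fint_{B(y,2r)}|u^\e(t,x)-u^\e(t,y)|^s\dd x\Big)^{1/s}.
\]
Then, for some $s_1>2q/(q-1)$ and all small $r$,
\begin{equation}\label{sob}
\|u^\e(t)\|_{L^{s_1}(K)}\le C\|u^\e(t)\|_{H^1},\qquad\|W_r^\e\|_{L^2(Q_K)}\le C .
\end{equation}
The first bound is the Sobolev embedding. For the second, insert the mean $u_B$ of $u=u^\e(t)$ over $B=B(y,2r)$. The function $y\mapsto u(y)-u_B$ has $L^2(K)$ norm at most $Cr\|\nabla u\|_{L^2}$, and the Sobolev--Poincar\'e inequality gives
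\[
\Big(\fint_B|u-u_B|^s\Big)^{1/s}\le Cr\Big(\fint_{B(y,Cr)}|\nabla u|^2+|u|^2\Big)^{1/2}.
\]
In case (a) all finite exponents are allowed in these inequalities. In case (c) we have $s<4$ and can take $s_1=6$. In case (b) the cylindrical components of $u^\e$ depend on two variables and the cylindrical frame is smooth near $K$. The planar inequalities, applied in coordinate boxes, again allow all finite exponents.

From now on, (a), (b) and (c) are used only through \eqref{equi} and \eqref{sob}.

\subsection{The convective terms}\label{ss:conv}

By \eqref{bound} and \eqref{jensen}, we may assume that $\rho^\e\rightharpoonup\rho$ and $n^\e\rightharpoonup n$ in $L^1(Q)$, and that $u^\e\rightharpoonup u$ in $L^2(0,T;H^1_0)$. We may also assume that $p^\e\rightharpoonup\bar p$ locally in $L^{q_1}$. Then $\bar p\in L^1(Q)$. We write $R=\rho+n$. The assumption on $\gamma$, with Proposition \ref{prop:int} in the periodic case, gives
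\begin{equation}\label{L2}
\rho\in L^2(Q).
\end{equation}

\begin{proposition}\label{prop:conv}
We have $\rho^\e u^\e\rightharpoonup\rho u$, $m^\e\rightharpoonup Ru$ and $u^\e\otimes m^\e\rightharpoonup Ru\otimes u$ locally in $L^1$. For every bounded vector field $w$,
\begin{equation}\label{norm}
\int_{Q_K}R^\e|u^\e-w|^2\to\int_{Q_K}R|u-w|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{bound} and \eqref{fisher},
\[
\int R^\e|u^\e|^2\dd x\le C+C\int\D^\e\dd x\qquad\text{for a.e. }t .
\]
The times at which $\|R^\e\|_{L^q(K)}+\|u^\e\|_{H^1}>N$ have measure at most $C/N$. They therefore contribute at most $C/N+C\e$ to $\int_QR^\e|u^\e|^2$. At all other times, \eqref{sob} bounds $R^\e|u^\e|^2$ in $L^{1+\delta}(K)$ in terms of $N$, for a fixed $\delta>0$. Thus $R^\e|u^\e|^2$ is locally equi-integrable. By \eqref{small}, so are $m^\e$ and $u^\e\otimes m^\e$.

Lemma \ref{lem:product}, applied to $\rho^\e$ and $R^\e$, gives $\rho^\e u^\e\rightharpoonup\rho u$ and $R^\e u^\e\rightharpoonup Ru$. Then $m^\e\rightharpoonup Ru$ by \eqref{small}. In view of \eqref{cons}, the same lemma applies to $m^\e$ and gives the limit of $u^\e\otimes m^\e$. Taking the trace and using \eqref{small} again, we get $R^\e|u^\e|^2\rightharpoonup R|u|^2$. Expanding the square proves \eqref{norm}.
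\end{proof}

We can now pass to the limit in \eqref{cons}. With initial momentum $m_0$,
\begin{equation}\label{mom}
\p_t(Ru)+\dv(Ru\otimes u)+\nabla\bar p=\dv\bS(u).
\end{equation}
The momentum $\rho^\e u^\e$ is bounded in $L^{2\gamma/(\gamma+1)}(Q)$. Hence $\rho$ solves the continuity equation with datum $\rho_0$, for test functions in $C_c^\infty([0,T)\times\overline\Omega)$. Also $R|u|^2\in L^\infty(0,T;L^1)$, by the convexity of $|m|^2/R$. The main remaining task is to show that $\bar p=\rho^\gamma+n$.

\subsection{The effective viscous flux}\label{ss:flux}

Let $G^\e=p^\e-\nu\dv u^\e$. We need a version of Lions' weak continuity property \cite{Lions} for $G^\e$. The usual test function has an unbounded gradient, so it cannot be paired with $Z^\e$, which is small only in $L^1$. We argue by convergence in measure instead. A related device for the div--curl lemma appears in \cite{CDM}.

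\begin{proposition}\label{prop:flux}
Let $B^\e$ be bounded in $L^\infty$, with weak limit $\bar B$. Suppose that $\p_tB^\e=\dv F^\e+h^\e$, where $F^\e$ is locally bounded in $L^2$ and $h^\e$ is locally bounded in $L^1$. Then $G^\e B^\e\rightharpoonup(\bar p-\nu\dv u)\bar B$ in the sense of distributions.
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(Q)$ with support in $Q_K$. For $A\ge1$, consider on $\R^{1+d}$ the operators
\[
\mathcal L_A=1-\p_t^2-A^2\Delta,\qquad\mathcal P_A=-A^2\Delta\mathcal L_A^{-1}.
\]
We use the following standard facts \cite{Stein}. If $|\alpha|\le1$, then $\mathcal L_A^{-1}\p_{t,x}^\alpha$ is a convolution with an integrable kernel. It therefore maps bounded sets of measures supported in $\operatorname{supp}\zeta$ to precompact sets of $L^1$. If $|\alpha|=2$, it is of weak type $(1,1)$ and bounded on $L^k$ for $1<k<\infty$. By a dilation in $x$, the norm of $\mathcal P_A$ on $L^k$ does not depend on $A$.

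\smallskip
\textbf{Step 1: $\mathcal P_A(\zeta G^\e)$ is precompact in $L^1(Q_K)$.}
For a smooth field $w$, the first equation of \eqref{cons} gives
\[
\p_t(R^\e w)+\dv(w\otimes m^\e)=R^\e\p_tw+m^\e\cdot\nabla w .
\]
Subtract this from the second equation and take the divergence:
\begin{multline*}
-\Delta G^\e=\p_t\dv(m^\e-R^\e w)+\dv\dv\big((u^\e-w)\otimes m^\e+Z^\e\big)\\
+\dv(R^\e\p_tw+m^\e\cdot\nabla w).
\end{multline*}
Hence $\Delta(\zeta G^\e)=\sum_{|\alpha|\le2}\p_{t,x}^\alpha g_\alpha^\e$, where the $g_\alpha^\e$ are bounded in $L^1$ and supported in $\operatorname{supp}\zeta$. By \eqref{small}, \eqref{norm} and the $L^1$ bound on $|m^\e|^2/R^\e$,
\[
\limsup_{\e\to0}\sum_{|\alpha|=2}\|g_\alpha^\e\|_{L^1}\le C\Big(\int_{Q_K}R|u-w|^2\Big)^{1/2},
\]
with $C$ independent of $w$. The right-hand side can be made arbitrarily small by the choice of $w$.

Apply $-A^2\mathcal L_A^{-1}$. The terms with $|\alpha|\le1$ form a precompact sequence in $L^1$. The sum of the other terms is then a locally integrable function. It is small in weak $L^1$, as one sees by applying the weak type estimate to mollifications of the $g_\alpha^\e$. So $\mathcal P_A(\zeta G^\e)$ is precompact for convergence in measure on $Q_K$. It is bounded in $L^{q_1}$, and the claim follows.

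\smallskip
\textbf{Step 2: The remaining frequencies.}
Put $b^\e=\zeta(B^\e-\bar B)$. Along a subsequence, $\p_tb^\e=\dv\hat F^\e+\hat h^\e$, where $\hat F^\e\rightharpoonup0$ in $L^2$ and $\hat h^\e\rightharpoonup0$ as measures, both supported in $\operatorname{supp}\zeta$. We have
\[
(1-\mathcal P_A)b^\e=\mathcal L_A^{-1}(b^\e-\p_t\hat h^\e)-\mathcal L_A^{-1}\p_t\dv\hat F^\e .
\]
The first term tends to $0$ in $L^1$. The second has $L^2$ norm at most $C/A$, because $|\tau||\xi|/(1+\tau^2+A^2|\xi|^2)\le1/(2A)$. The left-hand side is bounded in $L^k$ for $1<k<\infty$, uniformly in $A$. By interpolation, for some $\vartheta>0$,
\[
\limsup_{\e\to0}\|(1-\mathcal P_A)b^\e\|_{L^{q_1/(q_1-1)}(Q_K)}\le CA^{-\vartheta}.
\]
Finally,
\[
\int\zeta G^\e b^\e=\int\mathcal P_A(\zeta G^\e)\,b^\e+\int\zeta G^\e\,(1-\mathcal P_A)b^\e .
\]
The first integral tends to $0$ by Step 1. Letting $\e\to0$ and then $A\to\infty$, we get $\int\zeta^2G^\e(B^\e-\bar B)\to0$. This proves the proposition.
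\end{proof}

\subsection{Renormalization of the particle density}\label{ss:ren}

In this subsection $f$, $n$, $u$ and $J$ stand for $f^\e$, $n^\e$, $u^\e$ and $J^\e$. Put
\[
L=\e^{-1/3},\qquad r=\e L=\e^{2/3},\qquad\chi(v)=\chi_1(v/L)^2,
\]
where $\chi_1$ is smooth, takes values in $[0,1]$, equals $1$ on $B(0,\frac12)$ and is supported in $B(0,1)$. For $y$ at distance more than $2r$ from $\p\Omega$, define
\[
\tn(t,y)=\iint\omega_r(y-x-\e v)\,\chi(v)f(t,x,v)\dd v\dd x .
\]
Only points $x\in B(y,2r)$ contribute. By the kinetic equation, $\tn$ is absolutely continuous in $t$ with values in smooth functions of $y$.

\begin{proposition}\label{prop:ren}
We have $\tn-n\to0$ in $L^1(Q_K)$ and $\tn(0)\to n_0$ in $L^1(K)$. For every $\beta\in\B$,
\begin{equation}\label{renn}
\p_t\beta(\tn)+\dv(\beta(\tn)u)+\pi_\beta(\tn)\dv u=\dv F_\beta+h_\beta,
\end{equation}
where $F_\beta\to0$ in $L^2(Q_K)$ and $h_\beta$ is bounded in $L^1(Q_K)$. If $\beta$ is concave, the negative part of $h_\beta$ tends to $0$ in $L^1(Q_K)$.
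\end{proposition}

The proof is based on two lemmas.

\begin{lemma}\label{lem:aver}
We have $\tn-n\to0$ in $L^1(Q_K)$ and $\tn(0)\to n_0$ in $L^1(K)$.
\end{lemma}

\begin{proof}
For a.e.\ $t$, and also for $t=0$,
\[
\|\tn(t)-\omega_r*n(t)\|_{L^1(K)}\le C\iint\Big(\one_{|v|\ge L/2}+\frac{\e|v|}r\Big)f\dd v\dd x\le C\e^{1/3}.
\]
Together with \eqref{data}, this proves the second assertion. For the first, it suffices to show that $\zeta n-\omega_r*(\zeta n)\to0$ in $L^1$ for every $\zeta\in C_c^\infty(Q)$.

Let $\varphi\in C_c^\infty(\R^{1+d})$. Test the kinetic equation with $\zeta(t,x)\varphi(t+\tau,x+\tau v)$. By \eqref{small}, for $\tau>0$,
\[
\Big|\frac{\mathrm d}{\mathrm d\tau}\iiint\zeta f\,\varphi(t+\tau,x+\tau v)\Big|\le\frac{C\tau}{\sqrt\e}\|\nabla_x\varphi\|_\infty+C\|\varphi\|_\infty .
\]
Take $\varphi=(\omega_\ell-\omega_{\ell/2})*\psi$ with $|\psi|\le1$. Then $|\nabla_x\varphi|\le C/\ell$. Since the kernel has mean zero, $\varphi=\dv_x\Psi$ with $|\Psi|\le C\ell$. Thus
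\[
\varphi(t+\tau,x+\tau v)=\tau^{-1}\dv_v\big[\Psi(t+\tau,x+\tau v)\big].
\]
By \eqref{fisher}, $\nabla_vf$ is bounded in $L^1$, so the triple integral above is at most $C\ell/\tau$ in absolute value. Integrating from $0$ to $\tau$ and taking the supremum over $\psi$, we find
\[
\|(\omega_\ell-\omega_{\ell/2})*(\zeta n)\|_{L^1}\le C\Big(\frac\ell\tau+\frac{\tau^2}{\ell\sqrt\e}+\tau\Big)\le C\ell^{1/3}\e^{-1/6}
\]
for the choice $\tau=\ell^{2/3}\e^{1/6}$. Summing over $\ell=2^{-i}r$, $i\ge0$, gives $\|\zeta n-\omega_r*(\zeta n)\|_{L^1}\le C\e^{1/18}$.
\end{proof}

\begin{lemma}\label{lem:par}
We have
\[
\p_t\tn+\dv(\tn u)-\e\Delta\tn=\dv e+h,
\]
where, for every $N$ and $K$,
\begin{equation}\label{errors}
\int_{Q_K\cap\{\tn\le N\}}\Big(\frac{|e|^2}\e+|h|\Big)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Double integrals are in $(x,v)$, and $\omega_r$ is evaluated at $y-x-\e v$. The kinetic equation gives
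\[
\p_t\tn=\dv_y\iint\omega_r\chi\,(J-vf)+h_1,\qquad h_1=-\frac1\e\iint\omega_r\,J\cdot\nabla\chi .
\]
Here $J-vf=\nabla_vf-u(x)f$. An integration by parts in $v$ gives
\[
\iint\omega_r\chi\nabla_vf=\e\nabla\tn+e_1,\qquad e_1=-\iint\omega_rf\nabla\chi .
\]
Let $H=\e^{-1/12}$ and define
\[
e_2=\iint\omega_r\chi f\,\one_{n(x)\le H}\big(u(y)-u(x)\big),\qquad e_3=\iint\omega_r\chi f\,\one_{n(x)>H}\big(u(y)-u(x)\big).
\]
The equation holds with $e=e_1+e_2$ and $h=h_1+\dv e_3$. We estimate the four terms.

The particles with $|v|\ge L/2$ have mass at most $CL^{-2}$. By the Cauchy--Schwarz inequality and \eqref{bound},
\[
\|h_1\|_{L^1(Q_K)}\le\frac C{\e L}\cdot\sqrt\e\cdot\frac1L=C\e^{1/6}.
\]
Since $|\nabla\chi|\le CL^{-1}\sqrt\chi\,\one_{L/2\le|v|\le L}$, we also have
\[
|e_1|^2\le\frac{C\tn}{L^2}\iint\omega_rf\,\one_{L/2\le|v|\le L},\qquad\int_{Q_K\cap\{\tn\le N\}}|e_1|^2\le CN\e^{4/3}.
\]
Next, $|e_2|\le CHrW_r^\e$. By \eqref{sob}, $\|e_2\|_{L^2(Q_K)}^2\le C\e^{7/6}$.

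It remains to treat
\[
\dv e_3=\iint\chi f\,\one_{n(x)>H}\Big[\omega_r\dv u(y)+\nabla\omega_r\cdot\big(u(y)-u(x)\big)\Big].
\]
Since $1<q<2$, we have $\omega+|\nabla\omega|\le C\omega^{1-q/2}$. Put
\[
U(x)=|\dv u(y)|+r^{-1}|u(x)-u(y)| .
\]
We apply H\"older's inequality first for the measure $r^{-d}\chi f\dd v\dd x$, and then in $x$:
\begin{align*}
|\dv e_3|&\le C\tn^{1-q/2}\Big(\fint_{B(y,2r)}n\one_{n>H}\,U^{2/q}\dd x\Big)^{q/2}\\
&\le C\tn^{1-q/2}\Big(\fint_{B(y,2r)}n^q\one_{n>H}\dd x\Big)^{1/2}\big(|\dv u(y)|+W_r^\e(y)\big).
\end{align*}
The last step uses $s=2/(q-1)$. Let $K'$ be a compact neighbourhood of $K$. By \eqref{sob} and \eqref{equi},
\[
\int_{Q_K\cap\{\tn\le N\}}|\dv e_3|\le CN^{1-q/2}\Big(\int_{Q_{K'}}n^q\one_{n>H}\Big)^{1/2}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:ren}]
The first assertion is Lemma \ref{lem:aver}. Lemma \ref{lem:par} and the chain rule give \eqref{renn} with
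\[
F_\beta=\e\nabla\beta(\tn)+\beta'(\tn)e,\qquad h_\beta=-\beta''(\tn)\nabla\tn\cdot(\e\nabla\tn+e)+\beta'(\tn)h .
\]
If $\beta$ is concave, Young's inequality yields
\[
h_\beta\ge\frac\e2|\beta''(\tn)||\nabla\tn|^2-|\beta''(\tn)|\frac{|e|^2}{2\e}-|\beta'(\tn)h| .
\]
The last two terms tend to $0$ in $L^1(Q_K)$ by \eqref{errors}, because $\beta'$ has compact support. This proves the last assertion.

Now choose a concave $\beta\in\B$ with $\beta''\le-1$ on $[0,N]$, and integrate \eqref{renn} against a nonnegative cutoff function of $y$. In the term $\e\Delta\beta(\tn)$, move both derivatives to the cutoff. Since $\beta$ and $\pi_\beta$ are bounded, we obtain
\[
\e\int_{Q_K\cap\{\tn\le N\}}|\nabla\tn|^2\le C_N .
\]
With \eqref{errors}, this gives the stated bounds on $F_\beta$ and $h_\beta$ for every $\beta\in\B$.
\end{proof}

\subsection{Strong convergence of the densities}\label{ss:young}

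From here on, $\rho$, $n$ and $u$ again denote the weak limits. We may assume that $(\rho^\e,n^\e)$ generates a Young measure, that is, a family of probability measures on $[0,\infty)^2$ indexed by $(t,x)\in Q$. We call its variables $(a,b)$ and write $\av\cdot$ for its averages. Thus $\av a=\rho$, $\av b=n$ and, by \eqref{equi}, $\av{a^\gamma+b}=\bar p$.

\begin{proposition}\label{prop:strong}
The Young measure is a Dirac mass at almost every point. Consequently $\rho^\e\to\rho$ and $n^\e\to n$ in $L^1(Q)$, and $\bar p=\rho^\gamma+n$.
\end{proposition}

We first derive an evolution inequality for the Young measure. Set
\[
\Theta(t,x;a,b)=\dv u+\frac{a^\gamma+b-\bar p}\nu .
\]

\begin{lemma}\label{lem:young}
Let $(z,z_0)$ be either $(a,\rho_0)$ or $(b,n_0)$, and let $\beta\in\B$ be concave. Then $\av{\pi_\beta(z)\Theta}$ is locally in $L^2$, and
\[
\p_t\av{\beta(z)}+\dv\big(\av{\beta(z)}u\big)\ge-\av{\pi_\beta(z)\Theta}
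\]
with initial datum $\beta(z_0)$, in the sense of \eqref{super} below.
\end{lemma}

\begin{proof}
Let $z^\e$ be $\rho^\e$ in the first case and $\tn$ in the second. By Lemma \ref{lem:aver}, replacing $n^\e$ by $\tn$ does not change the Young measure. We pass to the limit in \eqref{renorm} or \eqref{renn}.

Lemma \ref{lem:product} gives $\beta(z^\e)u^\e\rightharpoonup\av{\beta(z)}u$. Since $\pi_\beta\in\B$, the same equations show that Proposition \ref{prop:flux} applies to $B^\e=\pi_\beta(z^\e)$. Therefore
\[
\pi_\beta(z^\e)\dv u^\e=\frac1\nu\pi_\beta(z^\e)(p^\e-G^\e)\rightharpoonup\av{\pi_\beta(z)\Theta}.
\]
The left-hand side is locally bounded in $L^2$, and so is its limit. The remaining terms and the initial data are handled by Proposition \ref{prop:ren} and \eqref{data}.
\end{proof}

By \eqref{L2}, Lemma \ref{lem:paths} applies to $(\rho,u)$. It provides a measure $\bP$ on trajectories $X$ of $u$, with time marginals $\rho(t)\dd x$. Along $\bP$-almost every trajectory,
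\begin{equation}\label{Vrho}
V(t)\,\rho(t,X_t)=\rho_0(X_0),\qquad V(t)=\exp\int_0^t\dv u(\tau,X_\tau)\dd\tau .
\end{equation}
When a trajectory is fixed, all functions are evaluated at $(t,X_t)$ and all initial data at $X_0$.

\begin{lemma}\label{lem:mass}
We have $n=0$ a.e.\ on $\{\rho=0\}$. Along $\bP$-almost every trajectory, $Vn=n_0$ for a.e.\ $t$. Moreover, for a.e.\ $t$ the Young measure is supported in a bounded set that depends only on the trajectory.
\end{lemma}

\begin{proof}
\textbf{Step 1: No mass leaves a trajectory.}
Put $g=|\dv u|+\bar p/\nu$. Then $\Theta\ge-g$, because the pressure is nonnegative. For every $N$,
\[
\int\!\!\int_0^Tg\,\one_{\rho\le N}\dd t\dd\bP=\int_Q\rho g\,\one_{\rho\le N}<\infty .
\]
By \eqref{Vrho}, $\rho$ is bounded along almost every trajectory. Hence $g\in L^1(0,T)$ along almost every trajectory. We write $\Gamma(t)=\int_0^tg$.

Fix a concave $\beta\in\B$ with $\beta(z)=z$ on $[0,1]$ and $\beta=2$ on $[3,\infty)$. For $\sigma\in\R$ let $\beta_\sigma(z)=e^\sigma\beta(e^{-\sigma}z)$. Then
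\[
\p_\sigma\beta_\sigma=-\pi_{\beta_\sigma}\ge0 .
\]
Let $(z,z_0)$ be as in Lemma \ref{lem:young}, and set $\Phi(t,\sigma)=V\av{\beta_\sigma(z)}$. By Lemmas \ref{lem:young} and \ref{lem:paths}, along almost every trajectory,
\[
\int_0^T\big(\psi'\Phi-\psi g\,\p_\sigma\Phi\big)\dd t+\psi(0)\beta_\sigma(z_0)\le0
\]
for all absolutely continuous $\psi\ge0$ vanishing near $T$. This holds first for rational $\sigma$, and then for all $\sigma$ by continuity.

Choose $\sigma_0$ with $e^{\sigma_0}\ge z_0$, and a smooth probability density $\phi$ supported in $[\sigma_0,\sigma_0+1]$. Replace $\psi(t)$ by $\psi(t)\phi(\sigma-\Gamma(t))$ and integrate in $\sigma$. The terms containing $g$ cancel, and we obtain
\[
\int\phi(\sigma-\Gamma(t))\,\Phi(t,\sigma)\dd\sigma\ge z_0\qquad\text{for a.e. }t .
\]
Since $\Phi$ is nondecreasing in $\sigma$, it follows with $\sigma_1=\sigma_0+1+\Gamma(T)$ that
\begin{equation}\label{lower}
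V\av z\ge V\av{\beta_{\sigma_1}(z)}\ge z_0\qquad\text{for a.e. }t .
\end{equation}

\smallskip
\textbf{Step 2: No mass joins a trajectory.}
By \eqref{Vrho} and \eqref{lower}, $n/\rho\ge n_0/\rho_0$ along almost every trajectory. We use item 3 of Definition \ref{def} in the first inequality below, and the last condition of \eqref{data} in the final equality:
\[
T\int_\Omega n_0\ge\int_Qn\ge\int_{Q\cap\{\rho>0\}}n=\int\!\!\int_0^T\frac n\rho\dd t\dd\bP\ge T\int\frac{n_0}{\rho_0}\dd\bP=T\int_\Omega n_0 .
\]
All these inequalities are therefore equalities. This proves the first two assertions.

We now know that $V\av z=z_0$ for both choices of $z$. By \eqref{lower}, $\av{z-\beta_{\sigma_1}(z)}=0$. The integrand is nonnegative, and it is positive for $z\ge3e^{\sigma_1}$. This bounds the support.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:strong}]
Let
\[
\mathcal H(a,b)=\frac{a^\gamma}{\gamma-1}+b\log b .
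\]
For $k\in\mathbb N$, choose smooth convex functions $\eta_k^1,\eta_k^2$ on $[0,\infty)$ that are affine for large arguments and satisfy, on $[0,k]$,
\[
\eta_k^1(z)=\frac{(z+1/k)^\gamma}{\gamma-1},\qquad\eta_k^2(z)=(z+1/k)\log(z+1/k).
\]
Each of these functions $\eta$ has the form $cz-\beta(z)$ with a concave $\beta\in\B$, and $\pi_\eta=-\pi_\beta$. Since $V\av z=z_0$, Lemmas \ref{lem:young} and \ref{lem:paths} give, along almost every trajectory and for a.e.\ $t$,
\[
V\av{\eta(z)}(t)\le\eta(z_0)-\int_0^tV\av{\pi_\eta(z)\Theta}\dd\tau .
\]
Add the inequalities for $\eta_k^1(a)$ and $\eta_k^2(b)$. As $k\to\infty$, the sum $\eta_k^1(a)+\eta_k^2(b)$ tends to $\mathcal H$ and $\pi_{\eta_k^1}(a)+\pi_{\eta_k^2}(b)$ tends to $a^\gamma+b$, uniformly on bounded sets. Lemma \ref{lem:mass} allows us to pass to the limit. Moreover,
\[
\av{(a^\gamma+b)\Theta}=\bar p\dv u+\frac1\nu\av{(a^\gamma+b-\bar p)^2}\ge\bar p\dv u .
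\]
Hence
\[
V\av{\mathcal H}(t)\le\mathcal H(\rho_0,n_0)-\int_0^tV\bar p\dv u\dd\tau .
\]
On the other hand, $(\rho,n)=(\rho_0,n_0)/V$, and direct differentiation gives
\[
V\mathcal H(\rho,n)(t)=\mathcal H(\rho_0,n_0)-\int_0^tV(\rho^\gamma+n)\dv u\dd\tau .
\]
The defect $Y=V(\av{\mathcal H}-\mathcal H(\rho,n))$ is nonnegative and bounded along the trajectory. By Jensen's inequality,
\[
0\le V(\bar p-\rho^\gamma-n)=V(\av{a^\gamma}-\rho^\gamma)\le(\gamma-1)Y .
\]
Therefore $Y(t)\le(\gamma-1)\int_0^t|\dv u|\,Y\dd\tau$, and $Y=0$ by Gr\"onwall's lemma.

Since $\mathcal H$ is strictly convex, the Young measure is a Dirac mass at $(t,X_t)$ for almost every $t$ and $X$. This means almost everywhere on $\{\rho>0\}$. On $\{\rho=0\}$ we have $\av a=\av b=0$ by Lemma \ref{lem:mass}, so it is a Dirac mass there as well. Thus the densities converge in measure. They are equi-integrable on $Q$, so they converge in $L^1(Q)$.
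\end{proof}

\subsection{Proof of main theorem}\label{ss:end}

\textit{Proof of (i).} The convergence of $\rho^\e$ follows from Propositions \ref{prop:int} and \ref{prop:strong}. Since $\sqrt{R^\e}\to\sqrt R$ in $L^2(Q)$, the weak limit of $\sqrt{R^\e}u^\e$ is $\sqrt Ru$. The norms converge by \eqref{norm}, so the convergence is strong in $L^2(Q_K)$. In particular $u^\e\to u$ in measure on $\{R>0\}$.

The Csisz\'ar--Kullback--Pinsker and Gaussian logarithmic Sobolev inequalities \cite[Chapter 9]{Villani} give
\[
\Big(\int|f^\e-n^\e M_{u^\e}|\dd v\Big)^2\le2n^\e\int f^\e\log\frac{f^\e}{n^\e M_{u^\e}}\dd v\le n^\e\D^\e .
\]
Consequently,
\[
\|f^\e-nM_u\|_{L^1}\le C\sqrt\e+\|n^\e-n\|_{L^1(Q)}+C\int_Qn\min\{1,|u^\e-u|\}\to0 .
\]

\smallskip
\textit{Proof of (ii) and (iii).} The bounds follow from \eqref{bound} and \eqref{jensen} by convexity. The momentum equation is \eqref{mom} with $\bar p=\rho^\gamma+n$.

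Let $z$ be $\rho$ or $n$. Let $\beta$ be the identity or an element of $\B$ with $\beta(0)=0$, and let $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$. Along almost every trajectory we have $z=z_0/V$ and $\rho=\rho_0/V$, so
\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac{\beta(z)}\rho\varphi\Big)=\frac1\rho\Big(\beta(z)(\p_t\varphi+u\cdot\nabla\varphi)-\pi_\beta(z)\varphi\dv u\Big).
\]
Integrate in $t$ and with respect to $\bP$. Since $z=0$ on $\{\rho=0\}$, this gives the continuity equation for $z$ and its renormalized form. For constant $\beta$ the renormalized equation is trivial. Statement (iii) follows because $n/\rho=n_0/\rho_0$ along almost every trajectory and $n=0$ on $\{\rho=0\}$.

\smallskip
\textit{Proof of (iv).} By \eqref{jensen},
\[
\mathcal F^\e\ge\int_\Omega\Big(\frac{|m^\e|^2}{2R^\e}+\mathcal H(\rho^\e,n^\e)\Big)\dd x .
\]
The right-hand side is convex in $(\rho^\e,n^\e,m^\e)$. The quadratic form $\int\bS(u):\nabla u$ is nonnegative on $H^1_0$. We integrate \eqref{entropy} against a nonnegative function of $t$ and use weak lower semicontinuity. This completes the proof of Theorem \ref{thm}. \qed

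\appendix

\section{Preliminary lemmas}

The first lemma uses the following theorem of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Villani}. Let $G_0$ and $G_1$ be compactly supported probability densities. Then there is a convex function $\psi$ whose gradient pushes $G_0$ forward to $G_1$. This gradient is unique $G_0$-a.e., and $G_1(\nabla\psi)\det D^2\psi=G_0$ holds $G_0$-a.e., where $D^2\psi$ is the Alexandrov Hessian.

\begin{lemma}\label{lem:convex}
Let $E\subset\R^k$ be compact with $|E|>0$. Let $Y\subset\R^k$ be a compact box with $|Y|>0$, and let $\Lambda$ be a positive definite diagonal matrix. There is a convex function $\theta\in C^{1,1}(\R^k)$ with $\nabla\theta\in Y$ and $0\le D^2\theta\le\Lambda$ such that, at almost every point of $E$,
\[
\tr(\Lambda^{-1}D^2\theta)\ge\frac12\qquad\text{or}\qquad\det D^2\theta\ge\frac{|Y|}{3\cdot2^k|E|}.
\]
\end{lemma}

\begin{proof}
The change of variables $z\mapsto\Lambda^{1/2}z$ reduces the statement to $\Lambda=\mathbb I$.

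\smallskip
\textbf{Step 1: A fixed point.}
Choose a bounded continuous $g\ge\one_E$ with $\int g\le2|E|$, and an open ball $B\supset E-Y$. Let $\mathcal K$ be the set of continuous convex functions on $\overline B$ that vanish at the centre and have gradient in $Y$ a.e. It is a compact convex subset of $C(\overline B)$. Each $\psi\in\mathcal K$ extends to a convex function on $\R^k$ with gradient in $Y$, namely the supremum of its tangent planes. For $\psi\in\mathcal K$ and $w\in B$, set
\[
G_\psi(w)=g(w+\nabla\psi(w))+\frac{|E|}{|B|}.
\]
The map $w\mapsto w+\nabla\psi(w)$ has a $1$-Lipschitz inverse. Hence $\int_BG_\psi\le3|E|$.

Let $\mathcal T\psi\in\mathcal K$ be the function whose gradient pushes $G_\psi/\int_BG_\psi$ forward to $\one_Y/|Y|$. It is unique because $G_\psi>0$ on $B$. Uniform convergence of convex functions implies a.e.\ convergence of their gradients. So if $\psi_i\to\psi$, then $G_{\psi_i}\to G_\psi$ boundedly a.e., and every limit point of $\mathcal T\psi_i$ equals $\mathcal T\psi$ by uniqueness. Thus $\mathcal T$ is continuous. By Schauder's theorem it has a fixed point $\psi$, which satisfies
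\begin{equation}\label{MA}
\det D^2\psi(w)\ge\frac{|Y|}{3|E|}\,g(w+\nabla\psi(w))\qquad\text{for a.e. }w\in B .
\end{equation}

\smallskip
\textbf{Step 2: Inf-convolution.}
Extend $\psi$ to $\R^k$ and let
\[
\theta(z)=\min_w\Big\{\psi(w)+\frac12|z-w|^2\Big\}.
\]
This function is convex and $C^{1,1}$, with $0\le D^2\theta\le\mathbb I$. The minimizer is $w(z)=z-\nabla\theta(z)$, and $\nabla\theta(z)\in\p\psi(w(z))\subset Y$. In particular $w(E)\subset B$.

Let $E'$ be the set of points of $E$ where $D^2\theta$ exists and has trace less than $1/2$. On $E'$ we have $\det Dw\ge2^{-k}$. By the area formula, the preimage under $w$ of a null set meets $E'$ in a null set. So for a.e.\ $z\in E'$, the function $\psi$ is twice differentiable at $w(z)$ and \eqref{MA} holds there. At such a point $w+\nabla\psi(w)=z\in E$. Differentiating the inclusion $\nabla\theta\in\p\psi(w)$ gives $D^2\theta=D^2\psi(w)\,Dw$. Taking determinants proves the second alternative.
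\end{proof}

The next lemma is a variant of \cite[Lemma 5.1]{Lions}.

\begin{lemma}\label{lem:product}
Let $u^\e\rightharpoonup u$ in $L^2(0,T;H^1)$ and $g^\e\rightharpoonup g$ locally in $L^1$. Suppose that $\p_tg^\e=\dv F^\e+h^\e$ with $F^\e$ and $h^\e$ locally bounded in $L^1$, and that $g^\e u^\e$ is locally equi-integrable. Then $g^\e u^\e\rightharpoonup gu$ locally in $L^1$.
\end{lemma}

\begin{proof}
We may take $u^\e$ scalar. Let $u_N^\e$ be its truncation at the levels $\pm N$, with weak limit $u_N$. Let $\zeta\in C_c^\infty(Q)$. On the support of $\zeta$, the difference $u_N^\e-\omega_\delta*u_N^\e$ is bounded by $2N$ and is $O(\delta)$ in $L^2$. Since $g^\e$ is equi-integrable,
\[
\int\zeta g^\e(u_N^\e-\omega_\delta*u_N^\e)\to0\qquad\text{as }\delta\to0,\text{ uniformly in }\e .
\]
For fixed $\delta$, the sequence $\omega_\delta*(\zeta g^\e)$ is bounded in $W^{1,1}$, so it converges strongly in $L^1$. These two facts give $g^\e u_N^\e\rightharpoonup gu_N$.

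Let $N\to\infty$. By equi-integrability, $g^\e u_N^\e-g^\e u^\e\to0$ locally in $L^1$, uniformly in $\e$. Also $u_N\to u$ in $L^1$. Hence the weak limit of $g^\e u^\e$ equals $gu$ almost everywhere.
\end{proof}

The last lemma relies on two standard results.

\begin{itemize}
\item \emph{The superposition principle} \cite[Theorem 8.2.1]{AGS}. Let $\rho\ge0$ be a narrowly continuous solution of the continuity equation on $\R^d$, with finite mass and $\iint\rho|u|^2<\infty$. Then there is a finite measure $\bP$ on absolutely continuous solutions of $\dot X_t=u(t,X_t)$ whose marginal at each time $t$ is $\rho(t)\dd x$. The case of the torus follows by an isometric embedding into Euclidean space.
\item \emph{The commutator lemma} \cite[Lemma II.1]{DL}. Let $u\in L^2(0,T;H^1)$ and
\[
c_\delta=\dv\big((\omega_\delta*B)u\big)-\omega_\delta*\dv(Bu).
\]
Then $c_\delta\to0$ locally in $L^1$ if $B\in L^2$, and locally in $L^2$ if $B\in L^\infty$. In particular, $L^2$ solutions of the continuity equation are renormalized.
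\end{itemize}

We say that $\p_tB+\dv(Bu)\ge h$ with initial datum $B_0$ if
\begin{equation}\label{super}
\int_Q\big(B\p_t\varphi+Bu\cdot\nabla\varphi+h\varphi\big)+\int_\Omega B_0\varphi(0)\le0
\end{equation}
for all nonnegative $\varphi\in C_c^\infty([0,T)\times\Omega)$.

\begin{lemma}\label{lem:paths}
Let $u\in L^2(0,T;H^1_0)$ and $0\le\rho\in L^2(Q)$, with $\rho|u|^2\in L^1(Q)$. Suppose that $\rho$ solves the continuity equation with datum $\rho_0\in L^1$, for test functions in $C_c^\infty([0,T)\times\overline\Omega)$. Let $\bP$ be given by the superposition principle.
\begin{enumerate}
\item[\rm(i)] Almost every trajectory stays in a compact subset of $\Omega$, and $\dv u$ is integrable along it. Hence $V(t)=\exp\int_0^t\dv u(\tau,X_\tau)\dd\tau$ is well defined.
\item[\rm(ii)] Suppose that \eqref{super} holds with $B$ and $B_0$ bounded and $h$ locally in $L^2$. Then, along almost every trajectory,
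\[
\int_0^TV(\psi'B+\psi h)\dd t+\psi(0)B_0\le0
\]
for all absolutely continuous $\psi\ge0$ vanishing near $T$. In particular, $VB(t)\ge B_0+\int_0^tVh$ for a.e.\ $t$.
\item[\rm(iii)] Along almost every trajectory, $V\rho=\rho_0\in(0,\infty)$ for a.e.\ $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a bounded domain we extend $\rho$ and $u$ by zero. The marginals of $\bP$ are absolutely continuous, so functions defined almost everywhere can be evaluated along trajectories. For every $g\in L^2(Q)$,
\begin{equation}\label{along}
\int\!\!\int_0^T|g(t,X_t)|\dd t\dd\bP=\int_Q\rho|g|\le\|\rho\|_{L^2}\|g\|_{L^2}.
\end{equation}

(i) Apply \eqref{along} to $\dv u$. In a bounded domain, apply it also to $|u|/\mathrm{dist}(x,\p\Omega)$, which lies in $L^2(Q)$ by Hardy's inequality. This bounds the variation of $\log\mathrm{dist}(X_t,\p\Omega)$ along almost every trajectory.

(ii) Fix a trajectory as in (i), and write $B_\delta=\omega_\delta*B$. For small $\delta$, the function
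\[
\varphi(t,x)=\psi(t)V(t)\,\omega_\delta(X_t-x)
\]
is admissible in \eqref{super}, as one sees by mollifying in time. Since $\dot X=u$ and $V'=V\dv u$, we obtain
\[
\int_0^TV\big(\psi'B_\delta+\psi(\omega_\delta*h+c_\delta)\big)(t,X_t)\dd t+\psi(0)\,(\omega_\delta*B_0)(X_0)\le0 .
\]
By \eqref{along} and the commutator lemma, there is a sequence $\delta\to0$ such that $B_\delta\to B$, $\omega_\delta*h\to h$ and $c_\delta\to0$ in $L^1(0,T)$ along almost every trajectory. Also $\omega_\delta*B_0\to B_0$ almost everywhere. Passing to the limit proves (ii).

(iii) The law of $X_0$ is $\rho_0\dd x$, so $0<\rho_0(X_0)<\infty$ almost surely. Since $\rho$ is renormalized, $B=\rho/(1+\rho)$ solves
\[
\p_tB+\dv(Bu)=B^2\dv u
\]
with datum $\rho_0/(1+\rho_0)$. Apply (ii) to $B$ and to $-B$. Along almost every trajectory, $B$ then agrees for a.e.\ $t$ with an absolutely continuous solution of $B'=(B^2-B)\dv u$ with this initial value. The only such solution is $\rho_0/(V+\rho_0)$, and therefore $\rho=\rho_0/V$.
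\end{proof}

\end{document}
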